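\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathcal{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{The Approximability of Asymmetric Clustering\\ under Perturbation Resilience}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymmetric $k$-center admits no constant-factor approximation in the worst case, yet Balcan, Haghtalab, and White showed that it can be solved exactly on $2$-perturbation resilient instances. For resilience $\alpha<2$, their lower bound excludes only ratios below $2$. This leaves open whether weaker resilience still gives a constant-factor approximation.

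We show that it does not. Unless $NP=RP$, for every $\alpha<2$ the best polynomial-time approximation ratio on $\alpha$-perturbation resilient instances is $\log^* n\pm O(1)$. Thus the problem passes from its full worst-case difficulty to exact solvability at the single value $\alpha=2$. If $\beta k$ centers are allowed, the ratio is $\log^* n-\log^*\beta\pm O(1)$.

The reduction also strengthens the worst-case lower bound. It shows that approximating asymmetric $k$-center within $\log^* n-O(1)$ is NP-hard, a bound previously known under the assumption $NP\not\subseteq DTIME(n^{\log\log n})$.

Finally, for asymmetric clustering with the $\ell_p$ objective, resilience $4n^{1/p}$ suffices for exact recovery, while resilience $n^{(1-\gamma)/p}$ does not for any $\gamma>0$, unless $NP=RP$. In particular, asymmetric $k$-median and $k$-means have no constant threshold.
\end{abstract}

\section{Introduction}

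In $k$-center clustering we choose $k$ of $n$ points as centers, so as to minimize the largest distance to a point from its nearest center. For symmetric distances the optimal approximation ratio is $2$ \cite{Gon,HS}. For asymmetric distances, such as travel times in a directed network, it is $\Theta(\log^* n)$ \cite{PV,Chu}.

Such lower bounds need not reflect the instances one wants to cluster. Perturbation resilience \cite{BL,ABS} is one way to describe instances with a meaningful solution. An instance is $\alpha$-perturbation resilient ($\alpha$-PR) if its optimal clustering survives every stretching of the distances by factors between $1$ and $\alpha$. Balcan, Haghtalab, and White \cite{BHW} proved that both versions of $k$-center are solvable exactly under $2$-PR, and that neither is under $(2-\delta)$-PR unless $NP=RP$. So a constant amount of resilience removes a superconstant barrier to approximation.

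They also argued that guarantees should degrade gracefully when an instance narrowly misses the assumption. The most basic form of this question is what happens at $\alpha=1.99$. Their hard instances are symmetric and can be approximated within a factor of $2$. The instances behind the $\log^* n$ bound come with no guarantee of resilience. Between these results there is room for an algorithm whose ratio improves steadily as $\alpha$ approaches $2$. We show that no such algorithm exists unless $NP=RP$.

\subsection{Our results and techniques}

Table~\ref{tab} lists our results.

\paragraph{Asymmetric $k$-center below resilience 2.}
In Section~\ref{sec:center} we prove that approximating within $\log^* n-O(1)$ is hard on instances that are $\alpha$-PR for all $\alpha<2$ simultaneously. This holds even if all optimal clusters have size at least $n/(2k)$. The bound is tight up to the additive constant, and so is its extension to $\beta k$ centers.

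As in Chuzhoy et al.\ \cite{Chu}, the instance is a stack of set cover problems, in which the elements of one layer are the sets of the next. Their analysis uses a very strong gap: in the negative case, a cover needs almost all of the sets. To obtain resilience near $2$ we use \emph{exact} covers, and for these no such gap is possible. Indeed, suppose that an exact cover exists and that every element lies in at least two sets. In polynomial time we can give the sets integer weights that sum to $1$ at each element. The sets of positive weight form a cover, and so do the others. One of these covers uses at most half of the sets. (This observation comes from promise constraint satisfaction \cite{BG}.)

We therefore use a different mechanism. Each label of a label cover instance is represented by many vertices, spread over the layer according to an error-correcting code. If a small fraction of the layer cannot be reached from the centers, then all but a few labels have an unreached representative. Each element guesses which positions are unreached and attaches itself to one representative per label. A correct guess leaves the element unreached. An honest labeling covers it exactly once, whatever the guess.

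\paragraph{NP-hardness in the worst case.}
Our reduction needs only label cover with small error, used as a black box, and it has polynomial size. Randomness is used only to make the solution unique. Omitting that step proves the $\log^* n-O(1)$ bound under $P\ne NP$.

\paragraph{Other asymmetric objectives.}
Under $2$-PR, symmetric $k$-median and $k$-means are as easy as $k$-center \cite{AMM}. In Section~\ref{sec:lp} we show that asymmetry separates these objectives. The threshold for the $\ell_p$ objective is $n^{1/p}$, up to an arbitrarily small relative error in the exponent. It is bounded by a constant exactly when $p=\Omega(\log n)$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Asymmetric problem} & \textbf{Resilience} & \textbf{Best guarantee} & \textbf{Source}\\ \hline
$k$-center & $2$ & exact & \cite{BHW}\\
$k$-center & any $\alpha<2$ & $\log^* n\pm O(1)$ & \ref{cor:hard}, \ref{thm:upper}\\
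$k$-center, $\beta k$ centers & any $\alpha<2$ & $\log^* n-\log^*\beta\pm O(1)$ & \ref{cor:hard}, \ref{thm:upper}\\
$k$-center, assuming $P\neq NP$ & none & $\log^* n\pm O(1)$ & \ref{cor:hard}, \ref{thm:upper}\\
$\ell_p$ objective & $4n^{1/p}$ & exact & \ref{thm:lpalg}\\
$\ell_p$ objective & $n^{(1-\gamma)/p}$ & no exact algorithm & \ref{thm:lphard}\\ \hline
\end{tabular}
\caption{Polynomial-time guarantees. Lower bounds under resilience assume $NP\ne RP$.}\label{tab}
\end{table}

\subsection{Related work}

\paragraph{Asymmetric $k$-center.}
Panigrahy and Vishwanathan \cite{PV} gave an $O(\log^* n)$-approximation, and Archer \cite{Arc} improved it to $O(\log^* k)$. The upper bound in Section~\ref{sec:upper} is a version of the first algorithm. We include it only to show that our lower bound is tight. Halperin, Kortsarz, and Krauthgamer \cite{HKK} excluded the ratio $\frac14\log^* n$ unless $NP\subseteq DTIME(n^{\log\log\log n})$. Chuzhoy et al.\ \cite{Chu} excluded $\log^* n-O(1)$ unless $NP\subseteq DTIME(n^{\log\log n})$. To our knowledge, only constant ratios were previously excluded under $P\ne NP$. The layered architecture of our instances is due to these papers. The way we turn a projection constraint into an exact cover follows Lund and Yannakakis \cite{LY}.

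\paragraph{Perturbation resilience.}
Bilu and Linial \cite{BL} introduced the notion for Max-Cut, and Awasthi, Blum, and Sheffet \cite{ABS} adapted it to clustering. For symmetric center-based objectives, the sufficient resilience was lowered from $3$ to $1+\sqrt2$ \cite{BLi} and then to $2$ \cite{AMM}. Chekuri and Gupta \cite{CG} showed that the natural LP for asymmetric $k$-center is integral under $2$-PR. Friggstad, Khodamoradi, and Salavatipour \cite{FKS} studied lower bounds for stable Euclidean $k$-means. Like \cite{BHW}, we obtain uniqueness from the isolation method of Valiant and Vazirani \cite{VV}.

\section{Preliminaries and basic properties}

An instance $(S,d,k)$ has $n=|S|$ points and a distance $d\ge0$ that vanishes exactly on the diagonal and satisfies $d(u,w)\le d(u,v)+d(v,w)$. Symmetry is not assumed. For $X\subseteq S$, put $d(X,v)=\min_{x\in X}d(x,v)$. The \emph{radius} of $X$ is $\max_v d(X,v)$, and $r^*$ is the least radius of $k$ centers. The \emph{$\ell_p$ objective} minimizes $\sum_v d(X,v)^p$ instead; $p=1$ is $k$-median and $p=2$ is $k$-means. A set of centers induces a clustering by sending every point to a nearest center. We write $\log$ for $\log_2$, and $\log^* x$ for the number of times $\log$ must be applied to bring $x$ to at most $1$.

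\begin{definition}[Perturbation resilience]
An $\alpha$-perturbation of $d$ is any function $d'$ with $d\le d'\le\alpha d$. An instance is $\alpha$-PR if there is a partition $\OPT$ such that, for every $\alpha$-perturbation, every clustering induced by an optimal set of $k$ centers equals $\OPT$.
\end{definition}

Our lower bounds also apply to metric perturbation resilience \cite{AMM}, which is a weaker promise.

\subsection{Label cover, expanders, and codes}

A \emph{label cover} instance is a bipartite multigraph with an alphabet $\Sigma$, $|\Sigma|\ge2$, and a map $\pi_e:\Sigma\to\Sigma$ on each edge $e=(u,v)$, where $u$ is the left endpoint. A labeling $\sigma$ satisfies $e$ if $\pi_e(\sigma(u))=\sigma(v)$. The \emph{value} is the largest fraction of edges that one labeling satisfies. We use three known results.

\begin{theorem}[Moshkovitz and Raz \cite{MR}]\label{thm:mr}
There is a constant $c_1$ with the following property. Given a 3CNF formula $\varphi$ of size $N$ and $\epsilon\in(0,\frac12]$, one can construct, in time $\poly(N,2^{\epsilon^{-c_1}})$, a label cover instance with $|\Sigma|\le 2^{\epsilon^{-c_1}}$. Its value is $1$ if $\varphi$ is satisfiable and at most $\epsilon$ otherwise.
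\end{theorem}

\begin{fact}[Expanders; see {\cite[Chapter 21]{AB}}]\label{fact:exp}
For every $m\ge 1$ and $\lambda\in(0,\frac12]$, one can construct in time $\poly(m,1/\lambda)$ a $D(\lambda)$-regular multigraph on $m$ vertices, with $D(\lambda)\le\lambda^{-O(1)}$ independent of $m$, such that
\[\E\,(\bar f-\E f)^2\le\lambda^2\,\E f^2\]
for every real function $f$. Here $\bar f(x)$ is the average of $f$ over the neighbors of $x$. We call this graph a $\lambda$-expander.
\end{fact}

\begin{fact}[Isolation \cite{VV}]\label{fact:vv}
Let $A\subseteq\mathbb F_2^M$ be nonempty. Choose $t$ uniformly from $\{2,\dots,M+1\}$, and then $t$ uniformly random affine equations. With probability at least $1/(8M)$, exactly one element of $A$ satisfies them all.
\end{fact}

The next lemma is a standard expander replacement.

\begin{lemma}\label{lem:reg}
After increasing $c_1$, we may assume in Theorem~\ref{thm:mr} that all vertices have the same degree $\Delta\le2^{\epsilon^{-c_1}}$.
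\end{lemma}

\begin{proof}
Apply the theorem with error $\epsilon/2$, and let $\lambda=\epsilon/(2\sqrt{|\Sigma|})$. Put a $\lambda$-expander on the set $E(w)$ of edges at each vertex $w$. The new vertices are the pairs $(w,e)$ with $e\in E(w)$. For each edge $e=(u,v)$, each neighbor $e'$ of $e$ in $E(u)$, and each neighbor $e''$ of $e$ in $E(v)$, join $(u,e')$ to $(v,e'')$ with the constraint $\pi_e$. All degrees equal $D(\lambda)^2$. A labeling of value $1$ lifts to the new instance.

Conversely, fix a labeling of the new instance. Let $\mu_w$ be the distribution of the label of $(w,e')$ for uniform $e'\in E(w)$. Let $\mu_{w,e}$ be its distribution when $e'$ is a uniform neighbor of $e$. Summing Fact~\ref{fact:exp} over the indicators of the labels gives $\E_{e\in E(w)}\|\mu_{w,e}-\mu_w\|_2^2\le\lambda^2$. So the expected total variation distance between the two is at most $\lambda\sqrt{|\Sigma|}/2=\epsilon/4$. The satisfied fraction is
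\[\E_{e=(u,v)}\Pr_{a\sim\mu_{u,e},\,b\sim\mu_{v,e}}[\pi_e(a)=b].\]
Replacing $\mu_{u,e},\mu_{v,e}$ by $\mu_u,\mu_v$ changes this by at most $\epsilon/2$, and the result is at most the original value.
\end{proof}

We also need a Johnson-type bound for list recovery.

\begin{lemma}\label{lem:code}
Let $q\ge2$ be an integer, $\theta\in(0,1]$, and $T=\lceil2q^2\theta^{-2}\log|\Sigma|\rceil$. In time $\poly(q^T)$ one can construct words $z_a\in[q]^T$ for $a\in\Sigma$ with the following property. For $Z\subseteq[T]\times[q]$, let
\[L(Z)=\{a\in\Sigma:\ (j,z_a(j))\notin Z\text{ for all }j\in[T]\}.\]
If $|Z|\ge\theta qT$, then $|L(Z)|\le2q/\theta$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a random word agrees with a given word in more than $(1+\theta/2)T/q$ positions with probability at most $e^{-\theta^2T/(2q^2)}<1/|\Sigma|$. So we can greedily choose the words with pairwise agreement at most $(1+\theta/2)T/q$.

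Let $m=|L(Z)|>0$. For a uniform pair $(j,y)$, let $Y$ count the labels $a\in L(Z)$ with $z_a(j)=y$. Then $\E Y=m/q$ and $\E Y^2\le m/q+(1+\theta/2)m^2/q^2$. Since $Y$ vanishes on $Z$, Chebyshev's inequality gives $\theta\le\Pr[Y=0]\le q/m+\theta/2$.
\end{proof}

\subsection{Groups and links}\label{sec:links}

Our instances are directed graphs. A \emph{group} is a set of vertices indexed by labels, and distinct groups are disjoint. A \emph{transversal} contains exactly one vertex of each group and nothing else. A \emph{sink} is a vertex that lies in no group and has no outgoing arcs. A \emph{private sink} of a group is a sink whose in-neighbors are the vertices of that group.

Let $\psi$ map the labels of a group $g$ to those of another group $g'$. To \emph{link} $g$ to $g'$ along $\psi$, add for each label $b$ of $g'$ a sink with in-neighbors
\[\{a\in g:\psi(a)=b\}\cup\{b'\in g':b'\neq b\}.\]
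Suppose a transversal chooses $a\in g$ and $b\in g'$. If $\psi(a)=b$, it contains exactly one in-neighbor of each of these sinks. Otherwise it contains no in-neighbor of the sink for $b$.

The \emph{gadget} of a Boolean circuit with fan-in at most two has a group with labels $\{0,1\}$ for each wire. It also has a group for each gate, whose labels are the gate's input tuples. Each gate is linked to its input wires and its output wire along the obvious maps. One more sink has label $1$ of the circuit's output wire as its only in-neighbor.

This last sink and the sinks of all links are called \emph{test sinks}. A transversal is \emph{valid} if it contains an in-neighbor of every test sink. It then contains exactly one in-neighbor of each. The valid transversals of a gadget are in bijection with the inputs that the circuit accepts.

\section{Asymmetric $k$-center under $(2-\delta)$-perturbation resilience}\label{sec:center}

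In this section we prove our main result and then show that it is tight.

\begin{theorem}\label{thm:main}
There are constants $c_0,C$ and a randomized polynomial-time reduction with the following properties. Given a sufficiently large 3CNF formula $\varphi$ of size $N$ and an integer $\beta\ge1$, it outputs an instance $(S,d,k)$ with $n=N^C$ points and an integer $h\ge\log^* n-\log^*\beta-c_0$.
\begin{enumerate}
\item If $\varphi$ is unsatisfiable, every set of at most $\beta k$ centers has radius at least $h$.
\item If $\varphi$ is satisfiable, then with probability at least $1/\poly(N)$ we have $r^*=1$, the instance is $\alpha$-PR for every $\alpha<2$, and all optimal clusters have size at least $n/(2k)$.
\end{enumerate}
There is also a deterministic reduction that satisfies (1) and gives $r^*=1$ whenever $\varphi$ is satisfiable.
\end{theorem}

\begin{corollary}\label{cor:hard}
Let $\beta=\beta(n)\ge1$ be integer-valued and computable in polynomial time, and let $1\le\alpha<2$. Unless $NP=RP$, no polynomial-time algorithm finds, on every $\alpha$-PR instance, at most $\beta k$ centers of radius less than $(\log^* n-\log^*\beta-c_0)\,r^*$. Unless $P=NP$, no polynomial-time algorithm does so on all instances.
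\end{corollary}

\begin{proof}
Apply the reduction with $\beta(N^C)$ and run the algorithm for its allotted time. Accept if it returns at most $\beta k$ centers of radius less than $h$. An unsatisfiable formula is never accepted. A satisfiable one is accepted with probability at least $1/\poly(N)$, which repetition amplifies. With the deterministic reduction it is always accepted.
\end{proof}

\noindent\textbf{Proof idea.}
The graph has a root followed by $h$ layers, and the root is at distance $i$ from layer $i$. When $\varphi$ is unsatisfiable, we show that some vertex of layer $h$ cannot be reached from any center other than the root. The proof is by induction: a $1/K$ fraction of unreached positions in one layer yields a $2^{-\poly(K)}$ fraction in the next. Each layer thus costs one exponential, and we can afford about $\log^* n$ layers.

Uniqueness is enforced separately, by a circuit gadget. The gadget does not need to be robust, since soundness never uses it. It only adds centers to the budget, and we make the layers large enough to absorb them. For this reason we do not need a PCP with unique proofs.

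\subsection{The construction}

\paragraph{Parameters.}
Let $K_1=1600\beta$ and $K_{i+1}=2^{K_i^c}$, where the integer constant $c$ is fixed below. For layer $i$, write $K=K_i$ and set
\[
D=D\Big(\frac1{40K}\Big),\qquad q=2K^3D,\qquad \theta=\frac1{8K},\qquad \ell=\frac{2q}\theta,\qquad\epsilon=\frac1{4\ell^2}.
\]
Let $G_i$ be the label cover instance of Lemma~\ref{lem:reg} for $\varphi$ and $\epsilon$, with alphabet $\Sigma$ and degree $\Delta$. Take $T$ and the words $z_a$ from Lemma~\ref{lem:code}. Put $s=2K^3T$, so that $sD=qT$. All these objects depend on $i$.

The numbers $D,q,T,1/\epsilon,\log|\Sigma|,\log\Delta$ are at most $K^{O(1)}$. So we can fix $c\ge1$ such that
\begin{equation}\label{eq:K}
\max\big(2^{\epsilon^{-c_1}},\ 2\Delta\,4^{qT}\big)\le K_{i+1}.
\end{equation}
Let $h\ge 1$ be the largest integer with $K_{h+1}\le\log N$. If there is none, put $h=0$ and output a star with $k=1$; item (1) is then vacuous. In both cases $K_{h+2}>\log N$. The numbers $x_i=2cK_i^c$ satisfy $x_{i+1}\le2^{x_i}$. Hence $\log^* N\le h+\log^*\beta+O(1)$, which gives the required bound on $h$.

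\paragraph{Auxiliary groups.}
The \emph{root} forms a group by itself. For each $i\le h$ and each vertex of $G_i$, create a \emph{master group} whose labels are the alphabet of $G_i$. Encode the labels of all master groups injectively by $M$ bits.

Take a circuit on these bits that accepts exactly when
\begin{enumerate}
\item[(a)] the encoded labeling of each $G_i$ satisfies all of its edges, and
\item[(b)] the bits satisfy random equations chosen as in Fact~\ref{fact:vv}.
\end{enumerate}
The deterministic reduction omits (b). Add the gadget of this circuit, and link each master group to the input wires that encode it. Add an arc from the root to every vertex of a master, wire, or gate group.

Choose an integer $\kappa\le\poly(N)$ that is at least the number of groups created so far, and at least $s\,|V(G_i)|$ for every $i\le h$.

\paragraph{Layers.}
A \emph{pattern} is a nonempty set of vertices in one layer. It will serve as the in-neighborhood of vertices in the next layer. With each layer $i$ we build a list $F_i$ of patterns, repetitions allowed, such that $|F_i|\le K_{i+1}\kappa$. Layer $0$ is the root, and $F_0$ consists of the single pattern $\{\text{root}\}$. Layer $i\ge 1$ is built in four steps.

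\begin{enumerate}
\item \emph{Copies.} Take disjoint copies of $G_i$, with total vertex set $W$, such that
\[K^2\kappa\le|W|s\le2K^2\kappa.\]
This is possible because $s|V(G_i)|\le\kappa$.

\item \emph{Slots and keys.} Assign the entries of $F_{i-1}$ cyclically to the \emph{slots} $W\times[s]$. Put a $\frac1{40K}$-expander on $W$. Each $w\in W$ has its own set of \emph{keys}, indexed by $[T]\times[q]$. Since $qT=Ds$, we can match the keys of $w$ bijectively with the slots of its $D$ expander neighbors, counted with multiplicity. Each key inherits the pattern of its slot.

\item \emph{Vertices.} The layer consists of the triples $(w,j,a)\in W\times[T]\times\Sigma$. The key of $(w,j,a)$ is the key $(j,z_a(j))$ of $w$. The in-neighbors of this vertex are the vertices in that key's pattern. For fixed $(w,j)$, the vertices $(w,j,a)$ form a group. We link this group, along the identity, to the master group of the vertex of $G_i$ that $w$ copies.

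\item \emph{Patterns.} Let $Z\subseteq[T]\times[q]$. For $a\notin L(Z)$, let $j_Z(a)$ be the least $j$ with $(j,z_a(j))\in Z$. For $a\in L(Z)$, let $j_Z(a)=1$. For every edge $e=(u,v)$ of the copies and all $Z,Z'\subseteq[T]\times[q]$, put into $F_i$ the pattern
\[
\Pi(e,Z,Z')=\{(u,j_Z(a),a):\pi_e(a)\in L(Z')\}\ \cup\ \{(v,j_{Z'}(b),b):b\notin L(Z')\}.
\]
It is nonempty: either $L(Z')=\Sigma$ and the first set is nonempty, or the second set is.
\end{enumerate}

The layer has $|W|T=|W|sD/q\le\kappa/K_i$ groups. In particular $|W|\le\kappa$, so $|F_i|\le\kappa\Delta4^{qT}\le K_{i+1}\kappa$ by \eqref{eq:K}.

\paragraph{Budget and distances.}
Let $k$ be the total number of groups. Then
\begin{equation}\label{eq:k}
k\le\kappa+\sum_{i=1}^h\kappa/K_i\le2\kappa.
\end{equation}
Since $K_{h+1}\le\log N$, the construction takes time $\poly(N)$, with an exponent independent of $\beta$. Let $n_0$ be the number of vertices so far, and fix $C$ so that $n=N^C\ge4n_0$. Add $n-n_0$ private sinks, divided as evenly as possible among the groups. Every group receives at least $\lfloor(n-n_0)/k\rfloor\ge3$ of them.

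The set $S$ consists of all vertices. We let $d(x,y)$ be the length of a shortest directed path from $x$ to $y$, or $n$ if there is no such path. This is an asymmetric distance.

\subsection{Satisfiable formulas}

The labels of the master groups determine a valid transversal, if one exists. So valid transversals are in bijection with the master labelings that the circuit accepts.

\begin{lemma}\label{lem:exact}
A set of $k$ centers has radius less than $2$ if and only if it is a valid transversal. A valid transversal contains exactly one in-neighbor of every vertex other than the root.
\end{lemma}

\begin{proof}
Let $X$ be a set of $k$ centers of radius less than $2$. Distances are integers, so every vertex is in $X$ or has an in-neighbor in $X$. Hence, for each group, $X$ contains a vertex of the group or all of its three or more private sinks. There are $k$ groups, so $X$ is a transversal. It contains no test sink, so it is valid.

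Now let $X$ be a valid transversal. The second claim is immediate for sinks, and for vertices whose only in-neighbor is the root. Every other vertex has some pattern $\Pi(e,Z,Z')$, with $e=(u,v)$, as its in-neighborhood. In the layer of this pattern, $X$ consists of the vertices $(w,j,\sigma(w))$ for all $w$ and $j$, where $\sigma$ satisfies every edge. So $X$ meets the first part of the pattern once if $\pi_e(\sigma(u))\in L(Z')$, and otherwise not at all. It meets the second part once if $\sigma(v)\notin L(Z')$, and otherwise not at all. Since $\pi_e(\sigma(u))=\sigma(v)$, exactly one of these conditions holds. This proves the second claim. As $X$ contains the root, its radius is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, satisfiable case]
Every $G_i$ has value $1$. In the deterministic reduction there is therefore a valid transversal, and $r^*=1$. In the randomized reduction, Fact~\ref{fact:vv} shows that with probability at least $1/(8M)$ there is exactly one valid transversal $X^*$. Assume this happens.

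Let $d'$ be an $\alpha$-perturbation with $\alpha<2$. Under $d'$, the set $X^*$ has radius at most $\alpha$, while every other set of $k$ centers has radius at least $2$. Under $d$, each point outside $X^*$ is at distance $1$ from one center and at least $2$ from all the others. So it has the same unique nearest center under $d'$. Each center is its own unique nearest center. Hence the instance is $\alpha$-PR.

Finally, each cluster contains its center and the private sinks of that center's group. Its size is therefore at least $(n-n_0)/k\ge n/(2k)$.
\end{proof}

\subsection{Unsatisfiable formulas}

Let $\varphi$ be unsatisfiable, and fix $X\subseteq S$ with $|X|\le\beta k$. Call a vertex \emph{reached} if there is a directed path to it, possibly of length zero, from $X\setminus\{\text{root}\}$. Call a pattern \emph{missed} if none of its vertices is reached.

\begin{lemma}\label{lem:miss}
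For $0\le i\le h$, at least a $1/K_{i+1}$ fraction of the entries of $F_i$ are missed.
\end{lemma}

\begin{proof}
The root has no incoming arcs, so the claim holds for $i=0$. Let $i\ge1$, assume the claim for $i-1$, and use the notation of layer $i$.

\emph{Step 1: most $w$ have many keys with missed patterns.}
We have $|W|s\ge K^2\kappa\ge|F_{i-1}|$, so every entry of $F_{i-1}$ is assigned to at least $|W|s/(2|F_{i-1}|)$ slots. Let $f(w)$ be the fraction of the slots of $w$ whose pattern is missed. Then $\E f\ge1/(2K)$. The fraction of the keys of $w$ whose pattern is missed is $\bar f(w)$. By Fact~\ref{fact:exp} and Chebyshev's inequality,
\[\Pr_w\Big[\bar f(w)<\frac1{4K}\Big]\le\frac{16K^2}{(40K)^2}=0.01 .\]

\emph{Step 2: the centers occupy few keys.}
A key is \emph{occupied} if it is the key of a vertex in $X$. There are $|W|sD\ge K^2\kappa$ keys, and by \eqref{eq:k} at most $2\beta\kappa$ are occupied. By Markov's inequality, the fraction of $w$ with more than a $1/(8K)$ fraction of their keys occupied is at most $16\beta/K\le0.01$.

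Let $Z_w\subseteq[T]\times[q]$ index the unoccupied keys of $w$ whose pattern is missed. A vertex with such a key is not in $X$ and has no reached in-neighbor, so it is not reached. Call $w$ \emph{good} if $|Z_w|\ge\theta qT$. Since $\theta=\frac1{4K}-\frac1{8K}$, at least $98\%$ of $W$ is good. By Lemma~\ref{lem:code}, every good $w$ has $|L(Z_w)|\le\ell$.

\emph{Step 3: the lists are inconsistent on many edges.}
Call an edge $e=(u,v)$ \emph{consistent} if $\pi_e(a)\in L(Z_v)$ for some $a\in L(Z_u)$. Give each good $w$ with a nonempty list an independent uniform label from $L(Z_w)$, and label the rest arbitrarily. A consistent edge with two good endpoints is satisfied with probability at least $\ell^{-2}$. The union of the copies has value at most $\epsilon$, so such edges make up at most an $\epsilon\ell^2=1/4$ fraction of all edges. By regularity, at least $96\%$ of the edges have two good endpoints. Hence at least half of the edges are inconsistent.

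\emph{Step 4: each inconsistent edge gives a missed pattern.}
Let $e=(u,v)$ be inconsistent, and consider $\Pi(e,Z_u,Z_v)$. A vertex in its first part has a label $a$ with $\pi_e(a)\in L(Z_v)$. So $a\notin L(Z_u)$, and by the definition of $j_{Z_u}(a)$ its key lies in $Z_u$. A vertex in its second part has a label $b\notin L(Z_v)$, so its key lies in $Z_v$. None of these vertices is reached.

Each edge contributes $4^{qT}$ entries to $F_i$. The missed fraction is therefore at least $\frac12\,4^{-qT}$, which is at least $1/K_{i+1}$ by \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, unsatisfiable case]
By Lemma~\ref{lem:miss}, some pattern in $F_h$ is missed. So layer $h$ has a vertex $y$ that is not reached. Its distance from each center other than the root is $n\ge h$. Every arc into layer $i$ comes from layer $i-1$, so $d(\text{root},y)\ge h$. Thus $X$ has radius at least $h$.
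\end{proof}

\subsection{A matching upper bound}\label{sec:upper}

Following \cite{PV}, call a point $v$ \emph{center-capturing at scale $r$} if $d(u,v)\le r$ implies $d(v,u)\le r$ for all $u$.

\begin{theorem}[essentially \cite{PV}]\label{thm:upper}
For any instance and $1\le\beta\le n$, one can find in polynomial time at most $\beta k$ centers of radius at most $(\log^* n-\log^*\beta+O(1))\,r^*$.
\end{theorem}

\begin{proof}
Try all values of $r^*$, and scale so that $r^*=1$. Start with $X=\emptyset$. While some point $v$ with $d(X,v)>2$ is center-capturing at scale $1$, add it to $X$. Such a point is within distance $1$ of its optimal center in both directions, so it covers its whole optimal cluster within $2$. The chosen points thus lie in distinct clusters. Let $m=k-|X|$, and let $O$ be the set of optimal centers $o$ with $d(X,o)>2$. Then $|O|\le m$. The set $A=\{v:d(X,v)>5\}$ is covered by $O$ within distance $1$. If $A$ is empty we are done, so assume $m\ge1$.

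No $o\in O$ is center-capturing, so there is a point $u$ with $d(u,o)\le1<d(o,u)$. The optimal center $o'$ of $u$ satisfies $o'\ne o$ and $d(o',o)\le2$. If $o$ covers a point of $A$ within $1$, then $d(X,o)>4$, and so $o'\in O$. The graph on $O$ with edges $oo'$ has an orientation of outdegree at most one, so it is $3$-colorable. Deleting the largest color class leaves at most $2m/3$ points that cover $A$ within distance $3$.

If a set $B$ with $|B|\ge t$ is covered by at most $t$ balls of radius $\rho$, greedy set cover finds at most $t(1+\ln(|B|/t))$ such balls that cover it. Start with $B=A$, and repeatedly replace $B$ by those greedy centers that lie in $A$. The other greedy centers are already within $5$ of $X$.

First use $(t,\rho)=(m,1)$. Since $1+\ln x\le\log x$ for $x\ge10$, we reach $|B|\le\max(\beta,10)\,m$ within $\log^* n-\log^*\beta+1$ rounds. If still $|B|>\beta m$, at most five rounds with $(t,\rho)=(2m/3,3)$ give $|B|\le m$. The set $X\cup B$ has at most $\beta k$ points. Its radius is at most $5$ plus the sum of the values of $\rho$ used.
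\end{proof}

\section{Asymmetric $k$-median and $k$-means under perturbation resilience}\label{sec:lp}

We now consider the $\ell_p$ objective, where $p\ge1$ is an integer given in unary.

\subsection{An algorithm under $4n^{1/p}$-PR}

\begin{theorem}\label{thm:lpalg}
If an asymmetric instance is $\alpha$-PR for the $\ell_p$ objective with $\alpha\ge4n^{1/p}$, its optimal clustering can be found in polynomial time.
\end{theorem}

Let $C_1,\dots,C_k$ be the optimal clusters, with optimal centers $c_1,\dots,c_k$. Put $\Phi_i=\sum_{v\in C_i}d(c_i,v)^p$ and $\Phi=\sum_i\Phi_i$. Let $r$ be the radius of these centers. We may assume $k<n$, so that $r>0$.

We use two observations. No point of $C_i$ serves $C_i$ at a cost below $\Phi_i$ under $d$. Under any $\alpha$-perturbation, an optimal solution has exactly one center in each $C_i$, and this center serves $C_i$.

\begin{lemma}\label{lem:sep}
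If $y\in C_j$ and $j\ne i$, then $d(y,c_i)>2r$.
\end{lemma}

\begin{proof}
Suppose not. Then $d(c_j,v)\le4r$ for all $v\in C_i$. Choose $t$ and $u\in C_t$ with $d(c_t,u)=r$. Multiply by $\alpha$ all distances between points of $C_t$, except the distances $d(c_t,v)$ with $v\ne u$.

Serving $C_t$ from $c_t$ now costs $\Phi_t+(\alpha^p-1)r^p$. Serving it from another of its points costs at least $\alpha^p\Phi_t$, which is no smaller because $\Phi_t\ge r^p$. So the perturbed optimum is at least $\Phi+(\alpha^p-1)r^p$.

On the other hand, replace $c_i$ by $u$. Serve $u$ from itself, $C_i\setminus\{u\}$ from $c_j$, and every other point as before. This uses no stretched distance, and it costs at most
\[\Phi-r^p+|C_i|(4r)^p<\Phi+(\alpha^p-1)r^p,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lpalg}]
Suppose first that $r$ is known. As in \cite{BHW}, we work with the set $A$ of points that are center-capturing at scale $r$. Join $a,b\in A$ if $d(a,b)\le r$; this relation is symmetric on $A$.

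By Lemma~\ref{lem:sep}, $d(y,c_i)\le r$ implies $y\in C_i$. Hence $c_i\in A$, and every other point of $A_i=A\cap C_i$ is joined to $c_i$. An edge between $y\in A_j$ and $a\in A_i$ with $j\ne i$ would give $d(y,c_i)\le2r$. So the components of this graph are exactly $A_1,\dots,A_k$.

In each component choose $x_i$ to minimize $\max_{a\in A_i}d(x_i,a)$, and let $X=\{x_1,\dots,x_k\}$. Put $R_i=\max_{v\in C_i}d(c_i,v)$. Since $c_i\in A_i$ is a candidate, $d(x_i,c_i)\le R_i$. So whenever $|C_i|>1$,
\begin{equation}\label{eq:comp}
\sum_{v\in C_i}d(x_i,v)^p\le n(2R_i)^p\le n2^p\Phi_i<\alpha^p\Phi_i.
\end{equation}
Now multiply by $\alpha$ every distance $d(x,v)$ with $x\notin X$. If an optimal solution of this perturbation served $C_i$ from a point of $C_i\setminus\{x_i\}$, it would pay at least $\alpha^p\Phi_i$ for that cluster. By \eqref{eq:comp}, switching to $x_i$ would improve it. So $X$ is optimal for the perturbation, and it induces $\OPT$. The distances from $X$ were not changed, so $X$ also induces $\OPT$ under $d$.

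To finish, try all $O(n^2)$ values of $r$ and keep those that give $k$ components. Evaluate each resulting partition using the best center in each part, and return the cheapest. This is $\OPT$, since the optimal clustering is unique.
\end{proof}

\subsection{Hardness under $n^{(1-\gamma)/p}$-PR}

\begin{theorem}\label{thm:lphard}
Fix $\gamma\in(0,1)$, and let $p=p(n)$ be polynomially bounded and computable in polynomial time. Unless $NP=RP$, no polynomial-time algorithm finds the optimal clustering of every asymmetric instance that is $n^{(1-\gamma)/p}$-PR for the $\ell_p$ objective.
\end{theorem}

\begin{proof}
Given $\varphi$, build the gadget of a circuit that checks $\varphi$ and the random equations of Fact~\ref{fact:vv}. Add one private sink for each group. Suppose the gadget has $k-1$ groups, $m$ group vertices, and $t$ sinks. Replace each sink by $Q$ copies and add a root, so that $n=1+m+tQ$. Put $\alpha=n^{(1-\gamma)/p}$, and choose $Q$ to be a large enough polynomial in $m+t$ that
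\[\min(Q-k,\ n^2)>n^{1-\gamma}(m+1)=\alpha^p(m+1).\]
The root has an arc of length $1$ to each group vertex. Arcs into sinks have length $1/n$. Distances are shortest-path lengths, or $n^2$ if there is no path.

The root together with a valid transversal costs at most $m+1$ under $d$. It therefore costs at most $\alpha^p(m+1)$ under any $\alpha$-perturbation. Consider any other set of $k$ centers. If it omits the root, it costs at least $n^2$. If it contains the root, then it contains no in-neighbor of some sink. At least $Q-k$ copies of that sink are then at distance at least $1$ from the centers. In both cases the cost exceeds $\alpha^p(m+1)$.

If $\varphi$ is satisfiable, then with inverse polynomial probability there is exactly one valid transversal. With the root, it is the unique optimal set of centers under every $\alpha$-perturbation. Each sink is within $\alpha/n<1$ of one center and at distance at least $1$ from the others. Each unchosen group vertex is within $\alpha$ of the root and at distance at least $n^2$ from the other centers. So the instance is $\alpha$-PR.

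Run the algorithm for its allotted time, and accept if it returns a partition into $k$ parts whose cost, with the best centers, is at most $m+1$. This never accepts an unsatisfiable formula, and it accepts a satisfiable one with inverse polynomial probability.
\end{proof}

\section{Conclusion}

Together with the algorithm of \cite{BHW}, our results determine the approximability of asymmetric $k$-center at every level of resilience, up to an additive constant. Resilience $2$ gives the optimal clustering, and any smaller value leaves the worst-case ratio essentially unchanged. The worst-case ratio itself now rests on $P\ne NP$ alone. For the other $\ell_p$ objectives, we determined the exponent of the resilience threshold.

Our methods rely on asymmetry, and they leave two central questions about resilience unanswered. We do not determine the threshold for symmetric $k$-median, which is the question that closes \cite{BHW}. Nor do we decide whether some constant resilience makes Max-Cut tractable, as Bilu and Linial \cite{BL} asked.

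\end{document}
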